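# Optimal Error Exponents of Universal Sequential Classification and Composite Testing without Regularity Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider composite hypothesis testing from several independent sequences, some of fixed length and some observed sequentially, under universality constraints on the expected stopping time and on the type-I error exponent. For finite alphabets, Li and Wang bounded the optimal type-II error exponent from both sides and showed that the bounds meet under regularity conditions. We determine this exponent for arbitrary standard Borel alphabets, arbitrary hypothesis sets and arbitrary type-I constraints. In their setting it always equals their upper bound. We also characterize all achievable pairs of exponent functions. In particular, a single sequence of tests that is optimal at every alternative need not exist. For finite alphabets and exponential families, we give an explicit necessary and sufficient condition for its existence. The results are applied to classification with training sequences in all eight sequential setups, including the fully nonparametric case.

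## I. Introduction

A decision maker who chooses when to stop sampling can push both error exponents of a simple binary test to their extreme values [2]. Li and Wang [1] studied how much of this gain remains when the distributions are unknown and only training sequences are available. They embedded classification in a composite testing problem with $s$ sequences, of which $\ell$ have fixed length. The expected stopping time must be at most $n$ under every possible distribution, and the type-I exponent must be at least a prescribed function $\lambda$ of the null distribution.

Their main result is an upper bound and a lower bound on the optimal type-II exponent. The bounds coincide under four assumptions [1, Props. 1–3]:

- the alphabets are finite;
- the null set stays away from the boundary of the simplex;
- $\lambda$ extends continuously to the closure of the null set;
- taking that closure commutes with fixing the distributions of the sequential sequences.

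They leave open which bound is loose without the last two assumptions, and whether the theory extends to continuous models such as exponential families.

This paper removes all four assumptions. Its contributions are the following.

1. **The optimal exponent.** Theorem 1 gives a formula for the optimal type-II exponent at each alternative. The alphabets are arbitrary standard Borel spaces, and nothing is assumed about the hypothesis sets or $\lambda$, not even measurability. In the setting of [1], the formula is their upper bound.
2. **The whole region.** In the same generality, Propositions 1 and 2 give a necessary and sufficient condition for a pair of exponent functions to be achievable.
3. **Universal optimality.** The natural conjecture that one sequence of tests attains the optimum at all alternatives is false, even for classification on a binary alphabet. Theorem 2 decides explicitly when it is true, for finite alphabets and exponential families.
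4. **Classification.** In exponential families, a universally optimal test exists in all eight sequential setups whenever $\lambda$ is lower semicontinuous (Theorem 3). For completely unknown distributions on any standard Borel alphabet, Theorem 4 treats constant constraints and lists the setups in which the trade-off between the two exponents disappears.

The method of types is not available here. Its replacement is a vote: a crude test is run on all subsamples of a fixed size, and its most frequent answer is taken. We show that this converts an error probability of $1/5$ throughout a divergence ball into an error exponent, at the center, equal to the radius.

### A. Related works

Fixed-length classification on finite alphabets goes back to Ziv [3] and Gutman [4]. Distribution-dependent constraints were introduced by Levitan and Merhav [5], who solved the finite-alphabet case $\ell=s$. Sequential classification was studied in [6], [7], and the Rényi exponents of Theorem 4 were found in [7] for finite alphabets. The case $\ell=0$ with a discontinuous $\lambda$ is covered by [1, Cor. 2] under the first two assumptions above. Our test borrows its two-phase structure from [1]; see also [8].

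On general alphabets, Zeitouni and Gutman [9] treat a simple null. Kernel tests give optimal fixed-level exponents for one- and two-sample problems [10], and exponentially consistent classifiers [11].

The topology we use is that of Le Cam and Schwartz [12]. Countable covers and $F_\sigma$ sets appear in the criteria for *consistent* testing of Dembo and Peres [13] and Ermakov [14]. Our criteria are analogues for prescribed exponents. Recently, Ramdas [15] and Degenne and Serré [16] studied the optimal rates of power-one tests for general nulls, and their simultaneous attainment. Those rates concern a null error controlled at a common level, which differs from the distribution-dependent exponent constraint and the common sampling budget considered here.

Our analysis of the vote combines Csiszár's conditioning argument [17] with the pinning technique [18], [19], in a form close to information-theoretic proofs of de Finetti's theorem [20]. For a fixed distribution, large deviations of U-statistics are known [21]. We need a bound that is uniform over all distributions.

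### B. Organization

Section II formulates the problems. Section III gives the results for composite testing, and Section IV applies them to classification. Sections V and VI prove the converse and the achievability. Section VII discusses the gap in [1] and the attainment of the optimum, and Section VIII concludes. The remaining proofs are in the appendices.

### C. Notation

Logarithms are natural and $\inf\emptyset=\infty$. The set of probability measures on $\mathcal X$ is $\mathcal P(\mathcal X)$. The KL divergence is $D(\cdot\|\cdot)$, and $d(\cdot\|\cdot)$ is its binary version. Bernoulli distributions are identified with their parameters. Pinsker's inequality is used in the form $D(Q\|P)\ge 2(Q(A)-P(A))^2$.

## II. Problem Formulation

### A. Binary Classification

Let $\mathcal X$ be a standard Borel space and let $\mathcal M\subseteq\mathcal P(\mathcal X)$ have at least two elements. Two distinct distributions $P_0,P_1\in\mathcal M$ are unknown. There are three independent i.i.d. sequences: training sequences $T_0\sim P_0$ and $T_1\sim P_1$, and a testing sequence $X\sim P_\theta$. Their sampling rates are $\alpha$, $\beta$ and $1$, and the goal is to find $\theta\in\{0,1\}$.

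A *setup* is the set $\mathsf S\subseteq\{T_0,T_1,X\}$ of sequences that are observed sequentially. The setups called Fixed-Length, Semi-Sequential-1, Semi-Sequential-2 and Fully-Sequential in [1] are $\emptyset$, $\{X\}$, $\{T_0,T_1\}$ and $\{T_0,T_1,X\}$. Up to the order of the sequences, each setup is an instance of the next problem, with
$$\mathscr P_\theta=\{(P_0,P_1,P_\theta):P_0,P_1\in\mathcal M,\ P_0\ne P_1\}.$$

### B. Composite Hypothesis Testing

Fix standard Borel spaces $\mathcal X_1,\dots,\mathcal X_s$, rates $\alpha_i>0$ with minimum $\alpha_{\min}$, and $0\le\ell\le s$. Put $\mathscr D=\prod_i\mathcal P(\mathcal X_i)$. Under $\mathbf P=(P_1,\dots,P_s)\in\mathscr D$, the sequences are independent and the $i$-th is i.i.d. with law $P_i$. We write $\mathbb P_{\mathbf P}$ and $\mathbb E_{\mathbf P}$ accordingly. The hypotheses are disjoint nonempty sets $\mathscr P_0,\mathscr P_1\subseteq\mathscr D$, with union $\mathscr P$.

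In the problem with index $n$, the data at time $t$ consist of $\lceil\alpha_in\rceil$ samples of each sequence $i\le\ell$ and $\lceil\alpha_it\rceil$ samples of each sequence $i>\ell$. A test $\Phi_n$ is a stopping time $\tau_n$ together with a decision $\hat\theta_n$ based on the data at time $\tau_n$. A sequence of tests is *admissible* if
$$\mathbb E_{\mathbf P}[\tau_n]\le n\qquad\text{for all } n \text{ and all }\mathbf P\in\mathscr P.$$
Its error exponents are
$$e_\theta(\mathbf P)=\liminf_{n\to\infty}-\tfrac1n\log\mathbb P_{\mathbf P}\{\hat\theta_n\ne\theta\},\qquad \mathbf P\in\mathscr P_\theta .$$

A pair of functions $E_\theta:\mathscr P_\theta\to[0,\infty]$ is *achievable* if one admissible sequence has $e_0\ge E_0$ and $e_1\ge E_1$ everywhere. Given $\lambda:\mathscr P_0\to(0,\infty]$, the *optimal type-II exponent* at $\mathbf P_1$ is the supremum of $e_1(\mathbf P_1)$ over admissible sequences with $e_0\ge\lambda$. Such a sequence is *universally optimal* if it attains this supremum at every $\mathbf P_1\in\mathscr P_1$.

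Write $\mathbf Q=(\mathbf Q_{\rm f},\mathbf Q_{\rm s})\in\mathscr D_{\rm f}\times\mathscr D_{\rm s}$ for the split into the first $\ell$ and the last $s-\ell$ coordinates. Let $\mathsf D(\mathbf Q\|\mathbf P)=\sum_i\alpha_iD(Q_i\|P_i)$, and let $\mathsf D_{\rm f}$ be the same sum over $i\le\ell$. For $0\le a<\infty$, define
$$\mathcal B(\mathbf P,a)=\{\mathbf Q:\mathsf D(\mathbf Q\|\mathbf P)\le a\},\qquad \mathcal B_{\rm s}(\mathbf P,a)=\{\mathbf Q\in\mathcal B(\mathbf P,a):\mathbf Q_{\rm s}=\mathbf P_{\rm s}\}.$$

## III. Results for Composite Hypothesis Testing

A *statistic* is a bounded measurable function $h$ of finitely many samples, with values in some Euclidean space. Put $h(\mathbf Q)=\mathbb E_{\mathbf Q}[h]$. We give $\mathscr D$ the coarsest topology in which all the maps $\mathbf Q\mapsto h(\mathbf Q)$ are continuous. Unless stated otherwise, closure and compactness in $\mathscr D$ refer to this topology. It is Hausdorff and no finer than total variation. For finite alphabets it is the Euclidean topology.

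Sets $\mathcal A_1,\dots,\mathcal A_r\subseteq\mathscr D$ are *separated* if $\bigcap_j\mathrm{cl}\,h(\mathcal A_j)=\emptyset$ for some statistic $h$. The following facts are proved in Appendix A.

**Lemma 1.**

1. The sets $\mathcal B(\mathbf P,a)$ and $\mathcal B_{\rm s}(\mathbf P,a)$ are compact. On them, weak $L^1(P_i)$ convergence of the densities $dQ_i/dP_i$ implies convergence in $\mathscr D$.
2. Finitely many closed sets with empty intersection are separated if one of them is compact. For compact metric alphabets, this also holds with closedness and compactness taken in the topology of weak convergence.
3. If $\mathcal A_1,\dots,\mathcal A_r$ are separated, there is a function $\phi$ of finitely many samples, with values in $\{1,\dots,r\}$, such that $\mathbb P_{\mathbf Q}\{\phi=j\}\le1/10$ for all $j$ and all $\mathbf Q\in\mathcal A_j$.

**Definition 1.** A *separated cover* of $(E_0,E_1)$ consists of sets $\mathcal C_\theta^k,\mathcal G_\theta^k\subseteq\mathscr D$, for $\theta\in\{0,1\}$ and $k\ge1$, with two properties.

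- For each $k$, the three sets $\mathscr P,\mathcal C_0^k,\mathcal C_1^k$ are separated, and the two sets $\mathcal G_0^k,\mathcal G_1^k$ are separated.
- If $\mathbf P\in\mathscr P_\theta$ and $0\le a<E_\theta(\mathbf P)$, then $\mathcal B(\mathbf P,a)\subseteq\mathcal C_\theta^k$ and $\mathcal B_{\rm s}(\mathbf P,a)\subseteq\mathcal G_\theta^k$ for all large $k$.

**Proposition 1 (Converse).** *Every achievable pair has a separated cover.*

**Proposition 2 (Achievability).** *Every pair with a separated cover is achievable, by tests whose stopping times take at most two values.*

The sets $\mathcal C_\theta^k$ govern the decision near time $n$, which cannot be postponed when the data resemble a member of $\mathscr P$. The sets $\mathcal G_\theta^k$ govern a late decision, when the sequential coordinates are essentially known. The proofs are in Sections V and VI.

Replacing $\mathcal C_\theta^k$ by $\bigcap_{k'\ge k}\mathrm{cl}\,\mathcal C_\theta^{k'}$, and likewise $\mathcal G_\theta^k$, preserves Definition 1. So a cover can be taken closed and increasing in $k$, and then
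$$\mathrm{cl}(\mathscr P)\cap\mathcal C_0^k\cap\mathcal C_1^{k'}=\emptyset,\qquad\mathcal G_0^k\cap\mathcal G_1^{k'}=\emptyset\qquad\text{for all }k,k'.\tag{1}$$

Call $(E_0,E_1)$ *compatible* if there are no $\mathbf P_0\in\mathscr P_0$, $\mathbf P_1\in\mathscr P_1$ and $\mathbf Q\in\mathscr D$ such that both of the following hold:

- $\mathsf D(\mathbf Q\|\mathbf P_\theta)<E_\theta(\mathbf P_\theta)$ for $\theta=0,1$;
- $\mathbf Q\in\mathrm{cl}(\mathscr P)$, or $\mathbf Q_{\rm s}=\mathbf P_{0,\rm s}=\mathbf P_{1,\rm s}$.

By (1), every achievable pair is compatible. The largest function compatible with $\lambda$ is
$$e_1^*(\mathbf P_1)=\inf_{\mathbf Q\in\Gamma\cup\Omega(\mathbf P_1)}\mathsf D(\mathbf Q\|\mathbf P_1),\tag{2}$$
where
$$\begin{aligned}\Gamma&=\{\mathbf Q\in\mathrm{cl}(\mathscr P):\mathsf D(\mathbf Q\|\mathbf P_0)<\lambda(\mathbf P_0)\text{ for some }\mathbf P_0\in\mathscr P_0\},\\ \Omega(\mathbf P_1)&=\{\mathbf Q:\mathsf D(\mathbf Q\|\mathbf P_0)<\lambda(\mathbf P_0)\text{ and }\mathbf Q_{\rm s}=\mathbf P_{0,\rm s}=\mathbf P_{1,\rm s}\text{ for some }\mathbf P_0\in\mathscr P_0\}.\end{aligned}$$

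**Theorem 1 (Optimal type-II exponent).** *For arbitrary standard Borel alphabets and arbitrary $\ell$, $\mathscr P_0$, $\mathscr P_1$ and $\lambda$, the optimal type-II exponent at every $\mathbf P_1\in\mathscr P_1$ equals $e_1^*(\mathbf P_1)$.*

*Proof.* The upper bound holds because achievable pairs are compatible. If $e_1^*(\mathbf P_1)=0$, the test that always outputs $0$ suffices. Otherwise fix $0<b<e_1^*(\mathbf P_1)$. Let $E_1$ equal $b$ at $\mathbf P_1$ and $0$ elsewhere. By Proposition 2, it suffices to construct a separated cover of $(\lambda,E_1)$.

Let $\{A_{ij}\}_{j\ge1}$ be a countable algebra generating the $\sigma$-field of $\mathcal X_i$. Then
$$\rho(\mathbf Q,\mathbf Q')=\sum_{i,j}2^{-j}|Q_i(A_{ij})-Q_i'(A_{ij})|$$
is a continuous metric on $\mathscr D$. Put
$$\begin{aligned}\mathcal C_1^k&=\mathcal B(\mathbf P_1,b),&\mathcal C_0^k&=\{\mathbf Q:\rho(\mathbf Q,\mathcal B(\mathbf P_1,b)\cap\mathrm{cl}(\mathscr P))\ge1/k\},\\ \mathcal G_1^k&=\mathcal B_{\rm s}(\mathbf P_1,b),&\mathcal G_0^k&=\{\mathbf Q:\rho(\mathbf Q,\mathcal B_{\rm s}(\mathbf P_1,b))\ge1/k\}.\end{aligned}$$
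The required separation follows from parts 1 and 2 of Lemma 1.

Now let $a<\lambda(\mathbf P_0)$. By (2), $\mathcal B(\mathbf P_0,a)$ misses $\mathcal B(\mathbf P_1,b)\cap\mathrm{cl}(\mathscr P)$, and $\mathcal B_{\rm s}(\mathbf P_0,a)$ misses $\mathcal B_{\rm s}(\mathbf P_1,b)$. Disjoint compact sets are at positive $\rho$-distance. Hence the two balls around $\mathbf P_0$ lie in $\mathcal C_0^k$ and $\mathcal G_0^k$, respectively, for all large $k$. ∎

*Remark 1.* For finite alphabets and full supports, $\Gamma=\mathrm{cl}(\mathscr P)\cap O$ for an open set $O\supseteq\mathscr P_0$. The set $\mathscr P\cap O$, written $\mathscr P_0\cup\Gamma_0$ in [1], is dense in $\Gamma$. By continuity of the divergence, (2) is then the upper bound of [1, Prop. 1].

It follows that a universally optimal sequence exists exactly when $(\lambda,e_1^*)$ has a separated cover. For parametric models this condition can be made explicit.

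**Assumption 1.** $\mathscr P\subseteq\mathscr E=\prod_i\mathcal E_i$, where each $\mathcal E_i$ is a countable union of exponential families
$$dP_\eta=e^{\langle\eta,g\rangle-\Lambda(\eta)}d\mu,\qquad\eta\in H,$$
with $H$ an open subset of a Euclidean space on which $\Lambda$ is finite.

This always holds for finite alphabets, with one family for each possible support. The sets $\mathscr P_0$ and $\mathscr P_1$ remain arbitrary subsets of $\mathscr E$.

Two subsets of $\mathscr E_{\rm s}=\prod_{i>\ell}\mathcal E_i$ are *$\sigma$-separated* if they lie in disjoint subsets of $\mathscr E_{\rm s}$ that are $\sigma$-compact in total variation. For finite alphabets this means that they lie in disjoint $F_\sigma$ sets. For a closed $\mathsf D_{\rm f}$-ball $V\subseteq\mathscr D_{\rm f}$ of finite radius, possibly zero, put
$$\begin{aligned}I_\theta(V)&=\Big\{\mathbf P_{\rm s}:\mathbf P\in\mathscr P_\theta,\ \sup_{\mathbf R\in V}\mathsf D_{\rm f}(\mathbf R\|\mathbf P_{\rm f})<E_\theta(\mathbf P)\Big\},\\ J_\theta(V)&=\Big\{\mathbf P_{\rm s}:\mathbf P\in\mathscr P_\theta,\ \inf_{\mathbf R\in V}\mathsf D_{\rm f}(\mathbf R\|\mathbf P_{\rm f})<E_\theta(\mathbf P)\Big\}.\end{aligned}$$
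Compatibility makes $I_\theta(V)$ and $J_{1-\theta}(V)$ disjoint. Achievability requires slightly more.

**Theorem 2 (Finite alphabets and exponential families).** *Under Assumption 1, $(E_0,E_1)$ is achievable if and only if it is compatible and $I_\theta(V)$, $J_{1-\theta}(V)$ are $\sigma$-separated for all $\theta$ and $V$. If $\ell\in\{0,s\}$, compatibility alone suffices.*

The proof is in Appendix B.

**Corollary 1.** *Under Assumption 1, for every $\lambda$ and every $\mathbf P_1$, some admissible sequence with $e_0\ge\lambda$ attains $e_1^*(\mathbf P_1)$. A universally optimal sequence exists if $\ell\in\{0,s\}$, or if the projections of $\mathscr P_0$ and $\mathscr P_1$ to $\mathscr E_{\rm s}$ are $\sigma$-separated.*

*Proof.* For the first claim, let $E_1$ equal $e_1^*$ at $\mathbf P_1$ and $0$ elsewhere. Then $I_1(V),J_1(V)\subseteq\{\mathbf P_{1,\rm s}\}$. Since $\mathscr E_{\rm s}$ is a $\sigma$-compact metric space, a point and its complement are both $\sigma$-compact, so Theorem 2 applies. For the second claim, apply Theorem 2 to $(\lambda,e_1^*)$. ∎

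For nonparametric models we use the following sufficient condition.

**Corollary 2.** *Let the alphabets be compact metric spaces and let $\mathrm{cl}(\mathscr P)$ be weakly closed. Suppose that every set $\{\mathbf P\in\mathscr P_\theta:E_\theta(\mathbf P)>a\}$ is weakly $\sigma$-compact. Then $(E_0,E_1)$ is achievable if and only if it is compatible.*

*Proof.* Suppose the pair is compatible. For each rational $a\ge0$, write $\{E_\theta>a\}$ as a countable union of weakly compact sets $K$, and enumerate all the resulting pairs $(K,a)$. The space $\mathscr D$ is weakly compact and $\mathsf D$ is jointly weakly lower semicontinuous. Hence $\bigcup_{\mathbf P\in K}\mathcal B(\mathbf P,a)$ and $\bigcup_{\mathbf P\in K}\mathcal B_{\rm s}(\mathbf P,a)$ are weakly compact, being projections of closed subsets of $\mathscr D\times K$. Let $\mathcal C_\theta^k$ and $\mathcal G_\theta^k$ be their respective unions over the first $k$ pairs. By compatibility and Lemma 1, these sets form a separated cover. ∎

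## IV. Main Results on Universal Classification

For classification, Theorem 1 takes the following form. Consider minimizing
$$\alpha D(Q_0\|P_0)+\beta D(Q_1\|P_1)+D(Q\|P_1)\tag{3}$$
over $Q_0,Q_1,Q\in\mathcal P(\mathcal X)$ and distinct $P_0',P_1'\in\mathcal M$, subject to
$$\alpha D(Q_0\|P_0')+\beta D(Q_1\|P_1')+D(Q\|P_0')<\lambda(P_0',P_1').\tag{4}$$
Let $e^*_{\rm seq}$ be the infimum under the extra constraint $(Q_0,Q_1,Q)\in\mathrm{cl}(\mathscr P)$. This constraint implies $Q\in\{Q_0,Q_1\}$, and is equivalent to it when $\mathcal M=\mathcal P(\mathcal X)$. Let $\omega_{\mathsf S}$ be the infimum under the following extra constraints instead:
$$Q_0=P_0'=P_0\ \text{ if }T_0\in\mathsf S,\qquad Q_1=P_1'=P_1\ \text{ if }T_1\in\mathsf S,\qquad Q=P_0'=P_1\ \text{ if }X\in\mathsf S.$$
Then, for every $\mathcal X$, $\mathcal M$, $\lambda$ and $\mathsf S$, the optimal type-II exponent is
$$e_1^*(P_0,P_1)=\min\{e^*_{\rm seq}(P_0,P_1),\ \omega_{\mathsf S}(P_0,P_1)\}.\tag{5}$$

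Call $\mathsf S$ *rich* if it contains $X$ and at least one training sequence. In a rich setup the last constraints force $P_0=P_1$ or $P_0'=P_1'$, so $\omega_{\mathsf S}=\infty$. All three rich setups therefore have the same optimal exponent. This includes $\{X,T_1\}$, which was left undecided in [1, Sec. VII-E].

The next two theorems concern attaining (5) with a single sequence of tests.

**Theorem 3 (Parametric classification).** *Let $\{P_\eta:\eta\in H\}$ be an injectively parametrized exponential family as in Assumption 1. Let $\mathcal M=\{P_\eta:\eta\in H_0\}$, where $H_0\subseteq H$ is the intersection of an open set and a closed set.*

1. *If $\mathsf S$ is empty or rich, a universally optimal sequence exists for every $\lambda$.*
2. *In every setup, one exists if $\lambda$ is lower semicontinuous in the parameters.*
3. *The condition in part 2 cannot simply be dropped. On a binary alphabet with $\mathsf S=\{T_0,T_1\}$, there are $\alpha,\beta$ and a two-valued $\lambda$ for which none exists.*

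Parts 1 and 2 cover the class $\mathcal P_\varepsilon$ of [1], all full-support distributions on a finite alphabet, and the Gaussian and Poisson families.

Following [1], write the Rényi divergence of order $\alpha/(1+\alpha)$ as
$$R_\alpha(P\|P')=\inf_W\{\alpha D(W\|P)+D(W\|P')\}.$$

**Theorem 4 (Nonparametric classification).** *Let $\mathcal M=\mathcal P(\mathcal X)$, where $\mathcal X$ is standard Borel with at least three points.*

1. *(Constant constraint.) Let $\lambda\equiv\lambda_0\in(0,\infty)$. In every setup, one admissible sequence has $e_0\ge\lambda_0$ at all pairs and attains (5) at every mutually absolutely continuous pair.*
2. *(Efficient tests.) The pair $E_0=R_\beta(P_1\|P_0)$, $E_1=R_\alpha(P_0\|P_1)$ is achievable if and only if $\mathsf S$ is rich, or $\mathsf S=\{X\}$ and $\alpha\beta\ge1$.*

The pair in part 2 is the best possible for tests whose two exponents are positive everywhere, provided neither $P_0$ nor $P_1$ is a point mass. To see this, apply (5) with $\lambda=e_0$, taking $Q=Q_0=P_0'=W$ and $Q_1=P_1'\ne W$ with $D(Q_1\|P_1)$ arbitrarily small. This gives $e_1\le R_\alpha(P_0\|P_1)$, and the bound on $e_0$ is symmetric.

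### A. Proof of Theorem 3

*Part 1.* If $\mathsf S$ contains $X$ and $T_j$, the distributions of these two sequences agree under one hypothesis and differ under the other. The diagonal and its complement are both $\sigma$-compact, so Corollary 1 applies. If $\mathsf S=\emptyset$, then $\ell=s$ and it applies again.

*Part 2.* In the four remaining setups, the sequential part of the null $(P_{\eta_0},P_{\eta_1},P_{\eta_0})$ has parameter $\eta_0$, $\eta_1$ or $(\eta_0,\eta_1)$. By inequality (11) in Appendix B, the supremum and the infimum defining $I_0(V)$ and $J_0(V)$ are upper semicontinuous in $(\eta_0,\eta_1)$. So each is less than $\lambda$ on a relatively open subset of $H_0^2$.

Coordinate projections are open maps. Hence, in parameters, $I_0(V)$ and $J_0(V)$ are relatively open in $H_0^{|\mathsf S|}$. Such sets and their complements in $H^{|\mathsf S|}$ are $\sigma$-compact. Since $(\lambda,e_1^*)$ is compatible, $J_1(V)$ and $I_1(V)$ lie in the respective complements. Theorem 2 now applies.

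*Part 3.* Take $\mathcal M=[0.1,0.9]$ and $\alpha=\beta=100$. Let $\lambda(p_0,p_1)=0.15$ on $\mathbb Q^2$ and $0.13$ elsewhere. We have
$$d(\tfrac12\|\tfrac14)=d(\tfrac12\|\tfrac34)=0.1438\ldots,\qquad d(0.49\|\tfrac14)=0.1330\ldots$$
Choose a closed square $G$ centered at $(\frac14,\frac34)$, of positive side at most $0.01$, on which
$$d(\tfrac12\|p_0)<0.15,\qquad d(\tfrac12\|p_1)<0.15,\qquad d(0.49\|p_0)>0.13.$$

We claim that $e^*_{\rm seq}\ge0.2$ on $G$. Suppose (3) is below $0.2$ at a feasible point $(q_0,q_1,q)$. By Pinsker's inequality $|q_j-p_j|<0.032$, so $p_1-q_0$ and $q_1-q_0$ both exceed $0.42$. If $q=q_0$, then (3) is at least $2(0.42)^2>0.2$. If $q=q_1$, the left side of (4) is at least
$$2(q_0-p_0')^2+2(q_1-p_0')^2\ge(q_1-q_0)^2>0.15.$$
Both cases are impossible, which proves the claim.

At points of $G\setminus\mathbb Q^2$ we also have $\omega_{\mathsf S}\ge d(0.49\|p_1)>d(\frac12\|p_1)$. So for the pair $(\lambda,e_1^*)$ and $V=\{\frac12\}$,
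$$G\cap\mathbb Q^2\subseteq I_0(V),\qquad G\setminus\mathbb Q^2\subseteq J_1(V).$$
If these sets were $\sigma$-separated, $G\setminus\mathbb Q^2$ would be an $F_\sigma$ set, contrary to Baire's theorem. By Theorem 2, $(\lambda,e_1^*)$ is not achievable. ∎

### B. Proof of Theorem 4

Every standard Borel space is Borel isomorphic to a compact metric space, so assume that $\mathcal X$ is one. Put $\mathscr H_\theta=\{(Q_0,Q_1,Q):Q=Q_\theta\}$. Then $\mathrm{cl}(\mathscr P)=\mathscr H_0\cup\mathscr H_1$ is weakly closed, and $\mathscr P_\theta$ is weakly open in the compact metrizable set $\mathscr H_\theta$. By Corollary 2, every compatible pair of weakly lower semicontinuous functions is achievable.

*1) Constant constraint.* For $\mathbf P=(P_0,P_1,P_1)$, consider three convex programs. Each minimizes $\mathsf D(\mathbf Q\|\mathbf P)$ over $\mathbf Q\in\mathscr D$ and $\mathbf P'\in\mathscr H_0$, subject to $\mathsf D(\mathbf Q\|\mathbf P')\le\lambda_0$. Their additional constraints are, respectively,
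$$\mathbf Q\in\mathscr H_0,\qquad\mathbf Q\in\mathscr H_1,\qquad\mathbf Q_{\rm s}=\mathbf P'_{\rm s}=\mathbf P_{\rm s}.$$
Omit the third program if $\mathsf S$ is rich. Let $E_1(\mathbf P)$ be the smallest of the optimal values. By compactness and joint lower semicontinuity of $\mathsf D$, the function $E_1$ is weakly lower semicontinuous. Also $E_1\le e_1^*$, so $(\lambda_0,E_1)$ is achievable.

It remains to prove $E_1\ge e_1^*$ when $P_0$ and $P_1$ are mutually absolutely continuous. Let $W_\theta$ be $P_\theta$ conditioned on $\{1/M\le dP_1/dP_0\le M\}$. For large $M$, the divergence $D(W_\theta\|P_\theta)$ is arbitrarily small and $D(W_\theta\|P_{1-\theta})$ is finite. Hence each program has a feasible point with finite objective and $\mathsf D(\mathbf Q\|\mathbf P')<\lambda_0$:

- for the first two, $\mathbf Q=\mathbf P'=(W_0,W_0,W_0)$;
- for the third with $X\notin\mathsf S$, $\mathbf Q=(P_0,P_1,W_0)$ and $\mathbf P'=(P_0,P_1,P_0)$;
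- for the third with $\mathsf S=\{X\}$, $\mathbf Q=(W_1,P_1,P_1)$ and $\mathbf P'=(P_1,P_1,P_1)$.

Mixing any feasible point with this one, with small weight on the latter, shows that the optimal values do not change when the divergence constraint is made strict.

Finally, we can ensure $P_0'\ne P_1'$. For the third program with $\mathsf S=\{T_0,T_1\}$ this is automatic. In every other case, one of $P_0',P_1'$ is not fixed by the additional constraint. If they are equal, mix that one with a different distribution of weight $\epsilon$. This raises $\mathsf D(\mathbf Q\|\mathbf P')$ by at most $(1+\alpha+\beta)\log\frac1{1-\epsilon}$, so the strict constraint survives for small $\epsilon$. Thus $E_1=e_1^*$ at $\mathbf P$.

*2) Efficient tests.* The variational formula shows that $R_\alpha$ and $R_\beta$ are weakly lower semicontinuous, so only compatibility is at issue. A violation of compatibility is a point at which (3) is below $R_\alpha(P_0\|P_1)$, inequality (4) holds with right side $R_\beta(P_1'\|P_0')$, and one of the two sets of extra constraints is met.

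If $Q=Q_0$ the first inequality fails, and if $Q=Q_1$ the second fails. This settles the rich setups.

For $\mathsf S=\{X\}$ we follow the argument of [1, Prop. 8]. The remaining case is $Q=P_0'=P_1$. Taking $W=Q_0$ in $R_\alpha$ and $W=Q_1$ in $R_\beta$, a violation gives
$$\beta D(Q_1\|P_1)<D(Q_0\|P_1),\qquad\alpha D(Q_0\|P_1)<D(Q_1\|P_1),$$
and hence $\alpha\beta<1$. Conversely, [1, Prop. 8] states that if $\alpha\beta<1$ and $\lambda(P_0,P_1)=R_\beta(P_1\|P_0)$, then $\omega_{\{X\}}(P_0,P_1)<R_\alpha(P_0\|P_1)$ for some pair on any given finite alphabet. Applied to a two-point subset of $\mathcal X$, this supplies a violation.

If $X\notin\mathsf S$, take, on three points,
$$Q_0=P_0'=P_0=(\tfrac12,\tfrac12,0),\qquad Q_1=P_1'=P_1=(\tfrac12,0,\tfrac12),\qquad Q=(1,0,0).$$
Both (3) and the left side of (4) equal $\log2$, whereas the two Rényi divergences are $(1+\alpha)\log2$ and $(1+\beta)\log2$. This is a violation. ∎

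## V. Proof of Proposition 1

The proof is a change of measure, which must hold uniformly over divergence balls. At a single sample size the law of large numbers for log-likelihood ratios is not uniform, because only their first moment is bounded. It does become uniform after averaging over geometrically spaced sample sizes.

**Lemma 2.** *Let $D(Q\|P)\le b$, and let $Z_1,Z_2,\dots$ be i.i.d. copies of $Z=\log(dQ/dP)$ under $Q$. If $N_r$ are positive integers with $N_{r+1}\ge2N_r$, then for every $\epsilon>0$,*
$$\sum_{r\ge1}\Pr\Big\{\sum_{t\le N_r}Z_t>N_r(D(Q\|P)+\epsilon)\Big\}\le(1+\epsilon^{-2})(4b+6).$$

*Proof.* Put $Y_r=\min\{Z,N_r\}$, so that $\mathbb EY_r\le D(Q\|P)$. By truncation and Chebyshev's inequality, the $r$-th term is at most
$$N_r\Pr\{Z>N_r\}+\frac{\mathbb EY_r^2}{N_r\epsilon^2}\le(1+\epsilon^{-2})\frac{\mathbb EY_r^2}{N_r}.$$
Since $x\log^j(1/x)\le1$ on $(0,1)$ for $j=1,2$, we have $\mathbb EZ^-\le1$ and $\mathbb E(Z^-)^2\le1$. In particular $\mathbb EZ^+\le b+1$. For $z\ge0$, summing two geometric series gives $\sum_r\min\{z,N_r\}^2/N_r\le4z$. Therefore $\sum_r\mathbb EY_r^2/N_r\le4(b+1)+2$. ∎

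Let $\{\Phi_n\}$ achieve $(E_0,E_1)$, and fix $k$. Call $(\mathbf P,a)$ *certified* for $\theta$ if $\mathbf P\in\mathscr P_\theta$, $0\le a\le k$, and
$$\mathbb P_{\mathbf P}\{\hat\theta_n\ne\theta\}\le e^{-n(a+3/k)}\qquad\text{for all }n\ge k.$$
Let $\mathcal C_\theta^k$ and $\mathcal G_\theta^k$ be the unions of $\mathcal B(\mathbf P,a)$ and $\mathcal B_{\rm s}(\mathbf P,a)$, respectively, over these pairs. If $a<E_\theta(\mathbf P)$, then $(\mathbf P,a)$ is certified for all large $k$. It remains to prove separation.

*1) Change of measure.* Put $\gamma=1/(2k^2)$ and $t_n=\lceil(1+\gamma)n\rceil$. Let $N_i(n)$ be the number of samples of sequence $i$ available to $\Phi_n$ at time $t_n$. Choose $n_0\ge k$ such that, for all $n\ge n_0$ and all $i$,
$$N_i(n)\le(1+k^{-2})\alpha_in,\qquad N_i(4n)\ge2N_i(n).$$
Set $n_r=4^rn_0$.

Suppose $a\le k$ and $\mathbf Q\in\mathcal B(\mathbf P,a)$. Let $F_n$ be events determined by the data at time $t_n$, with $\mathbb P_{\mathbf P}(F_n)\le2e^{-n(a+3/k)}$. We claim that
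$$\sum_{r\ge1}\mathbb P_{\mathbf Q}(F_{n_r})\le C,\tag{6}$$
where $C$ depends only on $k$ and the rates.

Indeed, let $L_n$ be the log-likelihood ratio of $\mathbf Q$ to $\mathbf P$ on those data. Then
$$\mathbb P_{\mathbf Q}(F_n)\le\mathbb P_{\mathbf Q}\{L_n>n(a+2/k)\}+2e^{-n/k}.$$
With $\epsilon=1/(2k\sum_i\alpha_i)$, we have $\sum_iN_i(n)(D(Q_i\|P_i)+\epsilon)\le n(a+2/k)$. A union bound over $i$ and Lemma 2 with $b=k/\alpha_{\min}$ now give (6).

If $\mathbf Q\in\mathcal B_{\rm s}(\mathbf P,a)$, the sequential samples do not enter the likelihood ratio. In that case (6) holds for events determined at arbitrary finite times.

*2) Separation of $\mathscr P,\mathcal C_0^k,\mathcal C_1^k$.* Run all the tests on the same sequences. Choose an integer $M$ with $2C/M<\gamma/(1+\gamma)$, and define
$$h_\theta=\frac1M\sum_{r=1}^M\mathbb 1\{\tau_{n_r}\le t_{n_r},\ \hat\theta_{n_r}=\theta\}.$$
By (6), $h_1(\mathbf Q)\le C/M$ on $\mathcal C_0^k$ and $h_0(\mathbf Q)\le C/M$ on $\mathcal C_1^k$. By admissibility and Markov's inequality, $h_0(\mathbf Q)+h_1(\mathbf Q)\ge\gamma/(1+\gamma)$ on $\mathscr P$. These three closed half-planes have no common point, so the statistic $(h_0,h_1)$ separates the three sets.

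*3) Separation of $\mathcal G_0^k,\mathcal G_1^k$.* Put $u_n=\lceil ne^{n(k+3)}\rceil$ and $A_n=\{\tau_n\le u_n,\ \hat\theta_n=1\}$. Markov's inequality gives $\mathbb P_{\mathbf P}\{\tau_n>u_n\}\le e^{-n(k+3)}$ on $\mathscr P$. So (6) applies to $A_n$ for pairs certified for $0$, and to the complement of $A_n$ for pairs certified for $1$. The statistic $\frac1M\sum_{r\le M}\mathbb 1_{A_{n_r}}$ therefore has mean at most $C/M$ on $\mathcal G_0^k$ and at least $1-C/M>C/M$ on $\mathcal G_1^k$. ∎

## VI. Proof of Proposition 2

Suppose that $N_i$ samples of sequence $i$ are available. A *subsample* is a choice of $m$ distinct samples, in order, from each sequence. If $A$ is an event concerning $m$ samples of each sequence, let $U_A$ be the fraction of subsamples that belong to $A$.

**Lemma 3 (Voting).** *Given $m$, $s$, $L>0$ and $\epsilon\in(0,1)$, there is $N^*$ with the following property. Let $\min_iN_i\ge N\ge N^*$ and $0<R\le LN$, and let $\mathbf P$ and $A$ be arbitrary. If*
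$$\mathbb P_{\mathbf Q}(A)\le\tfrac15\qquad\text{whenever }\sum_iN_iD(Q_i\|P_i)\le R,\tag{7}$$
*then $\mathbb P_{\mathbf P}\{U_A\ge1/3\}\le e^{-(1-\epsilon)R}$.*

*Proof.* Suppose that $\Delta=-\log\mathbb P_{\mathbf P}\{U_A\ge1/3\}$ is less than $(1-\epsilon)R$. Let $\mu$ be the law of the samples conditioned on $\{U_A\ge1/3\}$. Its divergence from the unconditioned law is $\Delta$, and it is invariant under permutations within each sequence. All expectations and mutual informations below are taken under $\mu$.

Put $M=\lfloor\sqrt N\rfloor$, with $N$ large enough that $(M+1)m\le N/2$. For $0\le j\le M$, let $W_j$ consist of the first $jm$ samples of every sequence. Given $W_j$, all later samples of sequence $i$ have the same conditional law, which we call $Q_i^j$. Put $d_{i,j}=\mathbb E\,D(Q_i^j\|P_i)$.

The chain rule and superadditivity of divergence with respect to a product measure give
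$$\sum_i(N_i-jm)\,d_{i,j}\le\Delta.\tag{8}$$
In particular $\sum_id_{i,M}\le2L$. If $X_i^*$ denotes the last sample of sequence $i$, then
$$d_{i,j+1}-d_{i,j}=I(X_i^*;W_{j+1}\mid W_j)\ge0.$$
So we can fix $j<M$ with $\sum_i(d_{i,j+1}-d_{i,j})\le2L/M$.

List the samples that are in $W_{j+1}$ but not in $W_j$ as $Y_1,\dots,Y_{sm}$, and let $\nu$ be their conditional joint law given $W_j$. If $Y_c$ comes from sequence $i$, exchanging it with $X_i^*$ gives
$$I(Y_c;Y^{c-1}\mid W_j)=I(X_i^*;Y^{c-1}\mid W_j)\le d_{i,j+1}-d_{i,j}.$$
Summing over $c$,
$$\mathbb E\,D\Big(\nu\,\Big\|\,\bigotimes_i(Q_i^j)^{\otimes m}\Big)\le\frac{2mL}M.\tag{9}$$

At most a fraction $sm^2M/N$ of the subsamples use a sample of $W_j$. Every other subsample has conditional law $\nu$. Since $U_A\ge1/3$ almost surely,
$$\tfrac13\le\mathbb E[U_A\mid W_j]\le\nu(A)+sm^2M/N.$$
For large $N$, therefore, $\nu(A)\ge3/10$ almost surely.

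On the event $\{\sum_iN_iD(Q_i^j\|P_i)\le R\}$, assumption (7) and Pinsker's inequality make the divergence in (9) at least $1/50$. By Markov's inequality, this event has probability at most $100mL/M$. Hence, by (8),
$$\Delta\ge\Big(1-\frac{mM}N\Big)\sum_iN_id_{i,j}\ge\Big(1-\frac{mM}N\Big)\Big(1-\frac{100mL}M\Big)R.$$
This is at least $(1-\epsilon)R$ once $N$ exceeds a threshold depending only on $m,s,L,\epsilon$, a contradiction. ∎

### A. Proposed Test

Fix a separated cover and a level $k$. By part 3 of Lemma 1, there are rules $\phi\in\{0,1,*\}$ and $\psi\in\{0,1\}$, both using $m$ samples of each sequence, such that
$$\begin{aligned}\mathbb P_{\mathbf Q}\{\phi=*\}&\le\tfrac1{10}&&\text{for }\mathbf Q\in\mathscr P,\\ \mathbb P_{\mathbf Q}\{\phi=1-\theta\}&\le\tfrac1{10}&&\text{for }\mathbf Q\in\mathcal C_\theta^k,\\ \mathbb P_{\mathbf Q}\{\psi=1-\theta\}&\le\tfrac1{10}&&\text{for }\mathbf Q\in\mathcal G_\theta^k.\end{aligned}$$
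Put $c=\alpha_{\min}/(50m)$ and $K=\lceil k/c\rceil$. The level-$k$ test has two phases, with ties broken in a fixed way.

1. At time $n-1$, evaluate $\phi$ on all subsamples. If the most frequent value is $0$ or $1$, stop and output it.
2. Otherwise continue to time $Kn$, evaluate $\psi$ on all subsamples, and output the most frequent value.

### B. Performance Analysis

A winning value receives at least a third of the votes. We apply Lemma 3 with
$$N=\alpha_{\min}(n-1),\qquad L=\max\{k,c\}/\alpha_{\min},\qquad\epsilon=1/(k+1).$$
All the bounds below hold for $n\ge n(k)$, where $n(k)$ does not depend on the underlying distributions. By Pinsker's inequality, every event $A$ concerning $m$ samples of each sequence satisfies
$$\mathsf D(\mathbf Q\|\mathbf Q')\le c\quad\Longrightarrow\quad|\mathbb P_{\mathbf Q}(A)-\mathbb P_{\mathbf Q'}(A)|\le\tfrac1{10}.\tag{10}$$

*1) Expected stopping time.* Let $\mathbf P\in\mathscr P$. By (10), condition (7) holds for $A=\{\phi=*\}$ and $R=(n-1)c$. The second phase is thus entered with probability at most $e^{-(1-\epsilon)(n-1)c}$. Enlarging $n(k)$, we make this at most $1/(Kn)$. Then $\mathbb E_{\mathbf P}[\tau_n]\le(n-1)+1=n$.

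*2) Error exponents.* Let $\mathbf P\in\mathscr P_\theta$ and $0<a\le k$ satisfy $\mathcal B(\mathbf P,a)\subseteq\mathcal C_\theta^k$ and $\mathcal B_{\rm s}(\mathbf P,a)\subseteq\mathcal G_\theta^k$. Take $R=(n-1)a$.

In the first phase, every $\mathbf Q$ appearing in (7) lies in $\mathcal B(\mathbf P,a)$. So (7) holds for $A=\{\phi=1-\theta\}$.

In the second phase, $N_i\ge K\alpha_i(n-1)$ for $i>\ell$. For every $\mathbf Q$ appearing in (7), the tuple $\mathbf Q'=(\mathbf Q_{\rm f},\mathbf P_{\rm s})$ then lies in $\mathcal B_{\rm s}(\mathbf P,a)$, and $\mathsf D(\mathbf Q\|\mathbf Q')\le a/K\le c$. By (10), condition (7) holds for $A=\{\psi=1-\theta\}$.

Adding the contributions of the two phases,
$$\mathbb P_{\mathbf P}\{\hat\theta_n\ne\theta\}\le2\exp\Big(-\frac k{k+1}(n-1)a\Big).$$

*3) Choice of the level.* Make $n(k)$ strictly increasing, and use level $k$ for $n(k)\le n<n(k+1)$. For $n<n(1)$, stop at time $n$ and output $0$. This sequence is admissible. For fixed $\mathbf P\in\mathscr P_\theta$ and $0<a<E_\theta(\mathbf P)$, the last bound applies at all sufficiently high levels. Hence $e_\theta(\mathbf P)\ge a$, and so $e_\theta\ge E_\theta$. ∎

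## VII. Discussion

### A. Comparison with Previous Work

The lower bound of [1, Prop. 2] replaces $\Omega(\mathbf P_1)$ by a larger set $\bar\Omega(\mathbf P_1)$. In its definition, $\mathscr P_0$ becomes $\mathrm{cl}(\mathscr P_0)$, the constraint $\lambda$ becomes its continuous extension $\bar\lambda$, and the strict inequality becomes weak. The following example shows that the entire exponent can be lost in this step.

Take two Bernoulli sequences with unit rates and $\ell=1$. Partition $[\frac14,\frac34]$ into nonempty sets $U_0,U_1$, and let
$$\mathscr P_0=\{\tfrac14\}\times U_0,\qquad\mathscr P_1=\{\tfrac34\}\times U_1,\qquad\lambda\equiv d(\tfrac34\|\tfrac14)=\tfrac12\log3.$$
Then $\Omega(\mathbf P_1)=\emptyset$ and $\Gamma\subseteq\{\frac14\}\times[\frac14,\frac34]$, so $e_1^*\ge\frac12\log3$ everywhere. But if $\mathbf P_1=(\frac34,u)$ with $u\in U_1\cap\mathrm{cl}(U_0)$, then $\mathbf P_1\in\bar\Omega(\mathbf P_1)$ and the lower bound of [1] is $0$.

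For $V=\{\frac12\}$ we have $I_0(V)=U_0$ and $J_1(V)=U_1$. By Theorem 2 and Corollary 1, a universally optimal sequence exists exactly when $U_0$ and $U_1$ are both $F_\sigma$. It exists for $U_0=(\frac12,\frac34]$, and it does not exist when $U_0$ is the set of rationals in the interval. So universal optimality can fail even for a constant $\lambda$.

### B. Attainment at a Single Alternative

Under Assumption 1, the supremum in Theorem 1 is a maximum. In general it is not.

Let $s=1$, $\mathcal X_1=[0,1]$ and $\lambda\equiv1$. Let the only alternative $P_1$ be Lebesgue measure, and let $\mathscr P_0$ consist of the uniform distributions on Borel sets of measure $\frac12$. Any $Q$ that is absolutely continuous with respect to a null has $D(Q\|P_1)\ge\log2$, with equality at the nulls. Thus $e_1^*(P_1)=\log2$.

Suppose this value is attained, and take a closed increasing separated cover. The set $\mathscr P_0$ is complete in total variation. By Baire's theorem, some $\mathcal C_0^k$ contains all nulls that are close in total variation to the uniform distribution on some set $A$.

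Choose $B\subseteq A$ and $B'\subseteq[0,1]\setminus A$, each of small measure $\delta>0$. Using Rademacher functions, choose sets $F_j\subseteq B\cup B'$ of measure $\delta$ whose indicators converge weakly in $L^1$ to $\frac12\mathbb 1_{B\cup B'}$. By Lemma 1, the uniform distributions on $(A\setminus B)\cup F_j$ converge to the distribution $Q$ with density $2\cdot\mathbb 1_{A\setminus B}+\mathbb 1_{B\cup B'}$. Hence $Q\in\mathrm{cl}(\mathscr P)\cap\mathcal C_0^k$.

On the other hand, $D(Q\|P_1)=(1-2\delta)\log2<\log2$, so $Q\in\mathcal C_1^{k'}$ for large $k'$. This contradicts (1).

## VIII. Conclusion

The optimal type-II exponent under the two universality constraints is given by (2) for all hypothesis sets, all constraints and all standard Borel alphabets. Whether one sequence of tests attains it everywhere is a separate question. It is answered in general by separated covers, and explicitly for finite alphabets and exponential families by Theorem 2.

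For nonparametric classification we have worked out simultaneous attainment only for the two constraints of Theorem 4. The results are also purely asymptotic: the subsample size $m$ and the thresholds $n(k)$ depend on the cover, and we have not bounded them.

## Appendix A: Proof of Lemma 1

*Part 1.* The density tuples $(dQ_i/dP_i)_i$ of the members of $\mathcal B(\mathbf P,a)$ form a convex, norm-closed, uniformly integrable subset of $\prod_iL^1(P_i)$. By the Dunford–Pettis theorem this set is weakly compact. It therefore suffices to show that every map $\mathbf Q\mapsto h(\mathbf Q)$ is weakly continuous on it.

Let $h$ use $m$ samples of each sequence. Continuity is clear when $h$ is the indicator of a finite disjoint union of rectangles. By data processing, every event $F$ on these samples satisfies
$$\mathbb P_{\mathbf Q}(F)\le\frac{ma/\alpha_{\min}+\log2}{\log(1/\mathbb P_{\mathbf P}(F))}\qquad\text{for all }\mathbf Q\in\mathcal B(\mathbf P,a).$$
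Any event can be approximated in $\mathbb P_{\mathbf P}$-measure by finite unions of rectangles. Applied to the symmetric difference, this bound makes the approximation uniform over the ball. So continuity holds for all indicators, and by uniform approximation for all statistics. Finally, $\mathcal B_{\rm s}(\mathbf P,a)$ is a closed subset of $\mathcal B(\mathbf P,a)$.

*Part 2.* Let $\mathcal A_1$ be compact. Each $\mathbf Q\in\mathcal A_1$ has a neighborhood $\{\mathbf Q':|h(\mathbf Q')-h(\mathbf Q)|<\epsilon\}$ that misses some $\mathcal A_j$. Cover $\mathcal A_1$ by finitely many of these, and concatenate their statistics into $\bar h$. Then $\bar h(\mathcal A_1)$ is compact, and each of its points lies outside $\mathrm{cl}\,\bar h(\mathcal A_j)$ for some $j$. The weak topology is also generated by statistics, so the same proof applies to it.

*Part 3.* If some $\mathcal A_j$ is empty, always output $j$. Otherwise the compact sets $C_j=\mathrm{cl}\,h(\mathcal A_j)$ have no common point, so
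$$\delta=\inf_y\max_j\mathrm{dist}(y,C_j)>0.$$
Let $\hat y$ be the average of $h$ over many disjoint blocks of samples, and output the first $j$ that maximizes $\mathrm{dist}(\hat y,C_j)$. If $\mathbf Q\in\mathcal A_j$ and the output is $j$, then $|\hat y-h(\mathbf Q)|\ge\delta$. Since $h$ is bounded, Chebyshev's inequality makes this probability at most $1/10$, uniformly in $\mathbf Q$, when there are enough blocks. ∎

## Appendix B: Proof of Theorem 2

Give $\mathscr E_{\rm s}$ the total variation metric. It is $\sigma$-compact, because each map $\eta\mapsto P_\eta$ is continuous by Scheffé's lemma.

For a ball $V\subseteq\mathscr D_{\rm f}$, the inclusion $V\times\mathscr E_{\rm s}\to\mathscr D$ is continuous. Indeed, for fixed $u\in\mathscr E_{\rm s}$, Fubini's theorem shows that $h(\mathbf R,u)$ is the mean of a statistic of the first $\ell$ sequences. Moreover, $h(\mathbf R,u)$ is Lipschitz in $u$, uniformly in $\mathbf R$. Recall also that $V$ is compact by Lemma 1.

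### A. Necessity

Compatibility has already been shown. Take a closed increasing separated cover, and put
$$A^k=\{u\in\mathscr E_{\rm s}:V\times\{u\}\subseteq\mathcal G_\theta^k\},\qquad B^k=\{u\in\mathscr E_{\rm s}:(V\times\{u\})\cap\mathcal G_{1-\theta}^k\ne\emptyset\}.$$
The set $A^k$ is an intersection of closed sets. The set $B^k$ is the projection of a closed set along the compact factor $V$. Both are thus closed in $\mathscr E_{\rm s}$, and hence $\sigma$-compact. By (1), $\bigcup_kA^k$ and $\bigcup_kB^k$ are disjoint. By Definition 1, they contain $I_\theta(V)$ and $J_{1-\theta}(V)$, respectively.

### B. Sufficiency

*1) A countable family of balls.* Within one exponential family, apply the Donsker–Varadhan inequality to $t\log(dP_\eta/dP_{\eta'})$ with $t>0$. For every $Q$, this gives
$$D(Q\|P_{\eta'})\le(1+1/t)\,D(Q\|P_\eta)+r_t(\eta,\eta'),\tag{11}$$
where
$$r_t(\eta,\eta')=\Lambda(\eta')-\Lambda(\eta)+\tfrac1t\big[\Lambda(\eta+t(\eta-\eta'))-\Lambda(\eta)\big].$$
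For fixed $t$, the remainder $r_t$ tends to $0$ as $\eta$ and $\eta'$ approach a common point of $H$.

Call a closed divergence ball *rational* if its radius and the parameters of its center are rational. There are countably many rational balls. For $\mathbf P\in\mathscr E$ and $0\le a<a'$, one of them contains $\mathcal B(\mathbf P,a)$ and is contained in $\mathcal B(\mathbf P,a')$. To find it, choose a rational $r\in(a,a')$, then $t$ with $(1+1/t)a<r$ and $(1+1/t)r<a'$, and then a rational center close enough to $\mathbf P$. Both inclusions follow from (11). The same holds in $\mathscr D_{\rm f}$.

*2) The sets $\mathcal C_\theta^k$.* Enumerate the rational balls of $\mathscr D$. Let $\mathcal C_\theta^k$ be the union of those among the first $k$ that lie in some $\mathcal B(\mathbf P,a')$ with $\mathbf P\in\mathscr P_\theta$ and $a'<E_\theta(\mathbf P)$. These sets are compact, and by step 1 they eventually contain every required ball. By compatibility and Lemma 1, the sets $\mathscr P,\mathcal C_0^k,\mathcal C_1^k$ are separated.

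If $\ell=0$, then $\mathcal B_{\rm s}(\mathbf P,a)=\{\mathbf P\}$, and $\mathcal G_\theta^k=\mathcal C_\theta^k\cap\mathscr P$ completes the cover. If $\ell=s$, then $\mathscr E_{\rm s}$ is a single point, so $\sigma$-separation follows from compatibility and the next step applies.

*3) The sets $\mathcal G_\theta^k$.* Enumerate all pairs $(V_j,\theta_j)$ consisting of a rational ball of $\mathscr D_{\rm f}$ and a label in $\{0,1\}$. By $\sigma$-separation there are compact sets $A_j^k,B_j^k\subseteq\mathscr E_{\rm s}$, increasing in $k$, such that
$$A_j^k\cap B_j^k=\emptyset,\qquad I_{\theta_j}(V_j)\subseteq\bigcup_kA_j^k,\qquad J_{1-\theta_j}(V_j)\subseteq\bigcup_kB_j^k.$$
Write $i\prec j$ if $i<j$, $\theta_i\ne\theta_j$ and $V_i\cap V_j\ne\emptyset$. Define
$$Z_j^k=A_j^k\cap\bigcap_{i\prec j}B_i^k,\qquad\mathcal G_\theta^k=\bigcup_{j\le k,\ \theta_j=\theta}V_j\times Z_j^k.$$
These sets are compact. If $i\prec j$, then $Z_i^k\subseteq A_i^k$ and $Z_j^k\subseteq B_i^k$ are disjoint. Hence $\mathcal G_0^k\cap\mathcal G_1^k=\emptyset$, and by Lemma 1 these two sets are separated.

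Finally, let $\mathbf P\in\mathscr P_\theta$ and $a<a'<E_\theta(\mathbf P)$. By step 1, choose $j$ with $\theta_j=\theta$ such that $V_j$ lies between the $\mathsf D_{\rm f}$-balls of radii $a$ and $a'$ around $\mathbf P_{\rm f}$. Then $\mathbf P_{\rm s}\in I_\theta(V_j)$. Also $\mathbf P_{\rm s}\in J_\theta(V_i)=J_{1-\theta_i}(V_i)$ for each of the finitely many $i\prec j$. So for all large $k$ we have $\mathbf P_{\rm s}\in Z_j^k$, and therefore $\mathcal B_{\rm s}(\mathbf P,a)\subseteq\mathcal G_\theta^k$.

We have constructed a separated cover, and Proposition 2 completes the proof. ∎

## References

[1] C.-F. Li and I-H. Wang, "A unified study on sequentiality in universal classification with empirically observed statistics," arXiv:2401.16213.

[2] A. Wald and J. Wolfowitz, "Optimum character of the sequential probability ratio test," *Ann. Math. Statist.*, vol. 19, 1948.

[3] J. Ziv, "On classification with empirically observed statistics and universal data compression," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

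[4] M. Gutman, "Asymptotically optimal classification for multiple tests with empirically observed statistics," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[5] E. Levitan and N. Merhav, "A competitive Neyman–Pearson approach to universal hypothesis testing with applications," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[6] M. Haghifam, V. Y. F. Tan, and A. Khisti, "Sequential classification with empirically observed statistics," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[7] C.-Y. Hsu, C.-F. Li, and I-H. Wang, "On universal sequential classification from sequentially observed empirical statistics," in *Proc. IEEE ITW*, 2022.

[8] A. Lalitha and T. Javidi, "Reliability of sequential hypothesis testing can be achieved by an almost-fixed-length test," in *Proc. IEEE ISIT*, 2016.

[9] O. Zeitouni and M. Gutman, "On universal hypotheses testing via large deviations," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

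[10] S. Zhu, B. Chen, Z. Chen, and P. Yang, "Asymptotically optimal one- and two-sample testing with kernels," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[11] L. Zhu and L. Zhou, "Exponentially consistent statistical classification of continuous sequences with distribution uncertainty," arXiv:2410.21799.

[12] L. Le Cam and L. Schwartz, "A necessary and sufficient condition for the existence of consistent estimates," *Ann. Math. Statist.*, vol. 31, 1960.

[13] A. Dembo and Y. Peres, "A topological criterion for hypothesis testing," *Ann. Statist.*, vol. 22, 1994.

[14] M. Ermakov, "On consistent hypothesis testing," arXiv:1403.6296.

[15] A. Ramdas, "A complete characterization of sequential testability and change detectability in i.i.d. models," arXiv:2609.05752.

[16] R. Degenne and G. Serré, "The optimal rates of sequential testing and bandit identification," arXiv:2612.05673.

[17] I. Csiszár, "Sanov property, generalized I-projection and a conditional limit theorem," *Ann. Probab.*, vol. 12, 1984.

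[18] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[19] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," in *Proc. SODA*, 2012.

[20] L. Gavalakis and I. Kontoyiannis, "An information-theoretic proof of a finite de Finetti theorem," *Electron. Commun. Probab.*, vol. 26, 2021.

[21] P. Eichelsbacher and U. Schmock, "Large deviations of U-empirical measures in strong topologies and applications," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 38, 2002.
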